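# Weakening and axiom reuse in MaxSAT resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus, Mahajan, Sood and Vinyals showed that MaxSAT resolution with weakening (MaxResW) simulates tree-like resolution. They asked whether MaxSAT resolution without weakening (MaxRes) simulates tree-like resolution, or even MaxResW. We answer both questions. Weakening can be eliminated in polynomial time from every refutation of a connected formula, so MaxRes p-simulates tree-like resolution. On disconnected formulas, weakening can give an exponential speed-up.

We also show that one extra copy of each axiom can give an exponential speed-up. For every k there are formulas that are easy for MaxRes with k+1 copies of each clause, but exponentially hard even for SubCubeSums with k copies. Hence neither MaxResW nor SubCubeSums simulates reversible resolution.

## 1. Introduction

MaxSAT resolution [BLM07, LHG08] operates on multisets of clauses. Each step consumes its premises and preserves the function viol_F, which counts the clauses of F falsified by an assignment. A *SubCubeSums refutation* of F is a multiset J of clauses with viol_F = 1 + viol_J. Its size is |J|.

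### Previous results

Filmus, Mahajan, Sood and Vinyals [FMSV23] proved the following.

- A tree-like resolution refutation of size s can be converted in polynomial time into a MaxResW refutation with at most 2s steps.
- Tree-like resolution does not simulate MaxRes.
- SubCubeSums p-simulates MaxResW.

Fleming, Göös, Grosser and Robere [FGGR22] then showed that SubCubeSums does not simulate resolution. Göös et al. [GHJ+24] showed that unary Sherali–Adams does not simulate resolution either. They also introduced *reversible resolution* (RevRes). Up to polynomial factors, this is MaxResW with a free choice of how many copies of each axiom to start with. They characterised RevRes as the "intersection" of resolution and unary Sherali–Adams, and Alekseev and Gaevoy [AG26] sharpened this characterisation.

Larrosa and Rollon [LR20] showed that weakening helps in certifying the MaxSAT *optimum*. That result does not apply to certifying unsatisfiability.

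To my knowledge, three comparisons remained open. The first two are the closing questions of [FMSV23].

1. Does MaxRes simulate tree-like resolution?
2. Does MaxRes simulate MaxResW?
3. Does MaxResW, or even SubCubeSums, simulate RevRes?

### New results

The answers are yes, no and no. Call a formula *connected* if its clauses cannot be partitioned into two nonempty parts with disjoint sets of variables.

**Theorem 1 (weakening elimination).** Let F be a connected multiset of m clauses on n variables. A MaxResW refutation of F with s steps can be transformed in polynomial time into a MaxRes refutation of F with O(n³s + n²m) steps.

**Corollary 2.**

(a) MaxRes p-simulates tree-like resolution: size s becomes O(n³s). By the separation in [FMSV23], MaxRes is therefore strictly stronger than tree-like resolution.

(b) Let F be any unsatisfiable formula with n variables and m clauses, and let σ be the least MaxResW refutation size of a connected component of F. The least MaxRes refutation size of F lies between σ and O(n³σ + n²m).

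Connectedness cannot be dropped from Theorem 1.

**Theorem 3.** There are formulas G_k of size poly(k), without repeated clauses, that have MaxResW refutations of size poly(k) but require MaxRes refutations of size 2^{Ω(k)}.

Write kH for the multiset with k copies of each clause of H.

**Theorem 4 (one more copy).** For all k, d ≥ 1 there is a formula H = H_{k,d} of size poly(k,d), without repeated clauses, such that:

(a) (k+1)H has a MaxRes refutation of size poly(k,d);

(b) every SubCubeSums refutation of kH has size at least 2^d/(6k).

With k = 1, Theorem 4 shows that SubCubeSums and MaxResW do not simulate RevRes, even when RevRes may use only two copies of each axiom. This strengthens the separation of [FGGR22], where the upper bound is in general resolution. Since unary Sherali–Adams simulates RevRes [GHJ+24], it also follows that SubCubeSums does not simulate unary Sherali–Adams.

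### Sources of ideas

Theorem 1 rests on a new observation: a neighbouring clause can act as a catalyst for a weakening step and then be recovered intact.

The formula in Theorem 4 is a variant of the sink-of-potential-line principle studied in [GHJ+24]. The lower bound compares inputs with different small numbers of violations, in the spirit of [GJW18, FMSV23, FGGR22]. It also uses the standard XOR substitution of Alekhnovich and Razborov.

Theorem 3 is suggested by the intersection theorem of [GHJ+24, AG26] and by the link between such theorems and the failure of feasible disjunction [HKT24]. A version with repeated clauses can be deduced from those results. We give a direct proof using the pigeonhole derivation of [LR20].

Apart from the results of [FMSV23] used in Corollary 2(a), the only external result needed for these four statements is Haken's lower bound [Hak85].

## 2. Preliminaries

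Clauses are non-tautological, and □ is the empty clause. We identify a clause with the subcube of assignments that falsify it. **The symbols ∈, ⊆ and ∩, applied to points and clauses, always refer to these subcubes.** Thus □ is the whole cube, and an unsatisfiable formula is a *cover* of the cube.

We write var(C) for the set of variables that C mentions, and call C *y-free* if y ∉ var(C). The point p⊕x is p with the variable x flipped.

Two clauses *clash* on x if one has the literal x and the other has ¬x. They are *adjacent* if they clash on exactly one variable. Adjacent clauses with the same variables are *twins*. We often use the following fact.

> (∗) If p ∈ C, p⊕x ∈ D, and both clauses mention x, then C and D are adjacent.

**The MaxRes rule.** Let x∨A and ¬x∨B be adjacent. List the literals of A not in B as a_1,…,a_r, and those of B not in A as b_1,…,b_t, in any order. The rule replaces the two premises by

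- A∨B;
- x∨A∨b_1∨…∨b_{j−1}∨¬b_j, for 1 ≤ j ≤ t;
- ¬x∨B∨a_1∨…∨a_{j−1}∨¬a_j, for 1 ≤ j ≤ r.

One may also allow premises with several clashes and discard tautological consequents. Our upper bounds never use this option, and our lower bounds hold even if it is allowed.

MaxResW adds the weakening rule, which we call *splitting C on y*. It replaces a y-free clause C by C∨y and C∨¬y. The inverse operation, a *merge*, is a MaxRes step. A refutation derives a multiset containing □, and its size is its number of steps.

A *reversible derivation* is a sequence of splits and merges. A RevRes refutation of F is a reversible refutation of some multiset of clauses of F. The following facts are standard.

**Lemma 5.** Let F have n variables.

(a) A MaxResW refutation of F with s steps yields a reversible refutation of F of length O(ns) that uses only variables of F.

(b) Suppose F has a reversible refutation of length L, and let R be a subcube. Then R can be derived from the multiset {C∩R : C ∈ F, C∩R ≠ ∅} by at most L splits and merges inside R.

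(c) A reversible refutation of F of length L yields a SubCubeSums refutation of size at most |F| + L.

*Proof.* For (b), intersect every clause with R and discard empty intersections. Each move remains a move of the same kind or becomes trivial.

For (a), simulate a MaxRes step by splitting the first premise along the b_j, splitting the second along the a_j, and merging x∨A∨B with ¬x∨A∨B. If the premises have several clashes, splits alone suffice. Variables outside F are removed by fixing their values, as in (b).

For (c), take the final multiset without one copy of □. ∎

A multiset is *linked* if its adjacency graph is connected. Splitting a member preserves linkedness: the two halves are adjacent, and each former neighbour is adjacent to at least one half.

In a *minimal cover*, every member has a *private point*, which lies in no other member. In particular, no member contains another.

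**Lemma 6.** Every minimal cover is linked.

*Proof.* Partition the cover into nonempty parts M_1 and M_2. Choose q not covered by M_1 and r not covered by M_2, at minimum Hamming distance.

Some D ∈ M_2 contains q. Since r ∉ D, the clause D mentions a variable x on which q and r differ. By minimality of the distance, q⊕x lies in some C ∈ M_1. Since q ∉ C, the clause C mentions x. By (∗), C and D are adjacent. ∎

## 3. Splitting without the weakening rule

All derivations in Sections 3 and 4 are in MaxRes unless stated otherwise. We say that C *can be split on y* if MaxRes can replace C by C∨y and C∨¬y, **leaving the rest of the multiset unchanged** at the end.

The basic move is a *flip*. For literals u and ℓ on distinct variables outside A,

$$
\{\,u\vee A,\ \ \neg u\vee A\vee \ell\,\}\quad\longleftrightarrow\quad\{\,A\vee \ell,\ \ u\vee A\vee\neg \ell\,\}. \tag{1}
$$

Each direction is one MaxRes step: resolve on u to go right, and on ℓ to go left.

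Call D a *y-catalyst* for C if C and D are adjacent, y ∈ var(D)∖var(C), and

$$\operatorname{var}(D)\ne \operatorname{var}(C)\cup\{y\}.$$

**Lemma 7 (catalysis).** If a y-catalyst for C is present, then C can be split on y in O(n) steps.

*Proof.* Write C = x∨A, and write the catalyst as D = ¬x∨B. Apply the MaxRes rule, taking b_1 to be the literal on y. This produces E = A∨B and the clauses

$$C_j=C\vee b_1\vee\dots\vee b_{j-1}\vee\neg b_j,\qquad D_j=D\vee a_1\vee\dots\vee a_{j-1}\vee\neg a_j .$$

The catalyst condition says that t ≥ 2 or r ≥ 1.

If t ≥ 2, flip E with C_t. This gives C∨b_1∨…∨b_{t−1} and E∨¬x = D∨a_1∨…∨a_r. Merge the first successively with C_{t−1},…,C_2 to obtain C∨b_1. Merge the second with D_r,…,D_1 to obtain D.

If t = 1, flip E with D_r. This gives E∨x = C∨b_1 and D∨a_1∨…∨a_{r−1}. Merge the latter with D_{r−1},…,D_1 to obtain D.

In both cases the clauses left are C∨b_1, C_1 = C∨¬b_1, and D. ∎

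**Lemma 8 (transport).** Let 𝒩 be a linked multiset of y-free clauses, and let C, D ∈ 𝒩. From 𝒩 with D split on y, one can derive 𝒩 with C split on y in O(n|𝒩|) steps.

*Proof.* By following a path, it suffices to treat adjacent C and D in O(n) steps.

If they are not twins, D∨y is a y-catalyst for C. Split C and merge the halves of D.

Otherwise write C = u∨A and D = ¬u∨A. Flip C with D∨y to get A∨y and C∨¬y. Then flip A∨y with D∨¬y to get D and C∨y. ∎

**Lemma 9 (splitting at a distance).** Suppose the current multiset includes a linked multiset 𝒩 of y-free clauses. Suppose it also includes a clause D = B∨ℓ, with ℓ a literal on y, that is adjacent to some C ∈ 𝒩. Assume that either

1. D is a y-catalyst for C, or
2. 𝒩 has a member different from both C and B.

Then any chosen member of 𝒩 can be split on y in O(n|𝒩|) steps.

*Proof.* By Lemma 8, it suffices to split one member. If condition 1 holds, use Lemma 7.

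Otherwise C and B are twins, say C = u∨A and B = ¬u∨A. By condition 2 and linkedness, some C′ ∈ 𝒩 different from C and B is adjacent to C or to B. The clause B∨ℓ is present now. After flipping C with D, the clauses C∨¬ℓ and A∨ℓ are present.

- If var(C′) ≠ var(C), then B∨ℓ or C∨¬ℓ is a y-catalyst for C′.
- If var(C′) = var(C), then C′ is a twin of C or of B, and the clash is on a variable of A. Hence C′ is adjacent to A∨ℓ. This clause is a y-catalyst for C′, because it omits the variable of u.

So flip if necessary, split C′ by Lemma 7, and undo the flip. ∎

**Lemma 10.** Applying one flip to a minimal cover produces a linked multiset.

*Proof.* Use the notation of (1), from left to right. The flip preserves the number of clauses containing each point. So the untouched clauses keep their private points, and A∨ℓ inherits the private points of ¬u∨A∨ℓ.

Thus the new cover is either minimal, or becomes minimal when u∨A∨¬ℓ is removed. That clause is adjacent to A∨ℓ. Apply Lemma 6. ∎

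### Staircases

Let Q be a clause and Y a set of variables outside Q. Choose literals λ_1,…,λ_r, one on each variable of Y. The corresponding *staircase on Q over Y* consists of the *pieces*

$$Q\vee\lambda_1\vee\dots\vee\lambda_{j-1}\vee\neg\lambda_j\quad(1\le j\le r),\qquad Q\vee\lambda_1\vee\dots\vee\lambda_r .$$

The pieces partition Q and are pairwise adjacent. They arise from Q by r splits, and r merges restore Q. Splitting the last piece on a new variable z gives a staircase over Y∪{z}.

Exchanging λ_j and λ_{j+1} is a single flip. Negating λ_r does not change the set of pieces. Hence O(n) flips suffice to give λ_1 and λ_2 any prescribed values on distinct variables of Y. In particular, for any literals α and β on distinct variables of Y, we can make either Q∨α or Q∨α∨β a piece, and later undo this.

**Lemma 11.** Suppose a staircase on Q over Y is present, with |Y| ≥ 2. Let C be another member of the multiset, and let v ∉ var(C). Then C can be split on v in O(n) steps in either of these cases:

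(a) C is adjacent to Q, and v ∈ var(Q)∪Y;

(b) C meets Q, C mentions a variable of Y, and v ∈ var(Q).

*Proof.* Choose literals α and β on distinct variables of Y as follows. In case (a), neither clashes with C, and α is on v if v ∈ Y. In case (b), α clashes with C and β does not.

Both Q∨α and Q∨α∨β are adjacent to C and mention v. Their variable sets differ, so at least one is a v-catalyst for C. Make it a piece, apply Lemma 7, and restore the staircase. ∎

## 4. Eliminating weakening

We now prove Theorem 1. Assume □ ∉ F and put V = var(F). By Lemma 5(a), F has a reversible refutation of length L = O(ns).

The plan is to turn one axiom into a staircase that mentions every variable. We then repeatedly double the subcube that this staircase partitions.

Fix a minimal cover M consisting of clauses of F. Section 4.5 explains why the algorithm need not know M.

### 4.1 A degenerate case

Put U = var(M), and suppose that every clause of M omits at most one variable of U. Take all clauses of F that use only variables of U and omit at most one of them. They cover {0,1}^U, and their total volume in this cube is at most 2m.

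We use saturation, as in [BLM07]. Pick x ∈ U, and resolve adjacent pairs that clash on x for as long as possible. Each step preserves the total volume and decreases the volume of the clauses that mention x. So there are at most 2m steps.

Afterwards the x-free clauses form a cover. Otherwise some q and q⊕x would be covered only by clauses mentioning x, and (∗) would give another pair to resolve.

Continue with the x-free clauses and the next variable. This derives □ in at most 2nm steps.

From now on, assume that some Q ∈ M omits at least two variables of var(M).

### 4.2 Building a staircase on all variables

Write F[Y] and M[Y] for F and M with Q replaced by a staircase over Y. By Lemma 6, M[Y] is linked. Put W = var(Q)∪Y.

**Lemma 12.** For every Y ⊆ V∖var(Q) with W ≠ V, there is z ∈ V∖W such that F[Y∪{z}] can be derived from F[Y] in O(n(m+n)) steps.

*Proof.* We must split the last piece on some z ∉ W.

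**Case 1: Y = ∅.** Let D ∈ M be adjacent to Q. Since Q omits two variables of var(M), we can choose z ∈ var(M)∖var(Q) with var(D) ≠ var(Q)∪{z}. If D mentions z, it is a z-catalyst for Q and we are done.

Otherwise let 𝒩 be the adjacency component of Q among the z-free members of M. It includes Q and D. Since M is linked and mentions z, some B∨ℓ ∈ M, with ℓ on z, is adjacent to a member of 𝒩. By minimality, B ∉ M. Since 𝒩 has two distinct members, condition 2 of Lemma 9 holds.

**Case 2: Y ≠ ∅ and var(M) ⊄ W.** Choose z ∈ var(M)∖W. Among the z-free members of M[Y], let 𝒩 be the adjacency component that includes the pieces. Some B∨ℓ ∈ M∖{Q}, with ℓ on z, is adjacent to a member of 𝒩.

The clause B is not a piece, since otherwise B∨ℓ ⊆ Q would contradict minimality. There are at least two pieces, so condition 2 of Lemma 9 holds.

**Case 3: var(M) ⊆ W.** Now |Y| ≥ 2. Since F is connected, some C ∈ F mentions both a variable x ∈ W and a variable z ∉ W. In particular, C ∉ M. Choose c ∈ C and put q = c⊕x.

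We first make a *preparation*. It turns M[Y] into a linked multiset 𝒦, with variables in W, that still includes a staircase on Q over Y and has a member that contains q and mentions x. Let D ∈ M contain q.

- If D = Q, make every piece mention x. This is automatic if x ∈ var(Q). Otherwise reorder the staircase so that x comes first.

- If D ≠ Q and D mentions x, do nothing.

- Otherwise let 𝒩 be the adjacency component of D among the x-free members of M∖{Q}. Since M is linked, some E ∈ 𝒩 is adjacent to a clause D′ ∈ M∖𝒩. Either D′ = Q, or D′ mentions x.

  - If D′ = Q, split E on x by Lemma 11(a), and transport the split to D by Lemma 8.
  - If D′ ≠ Q, write D′ = B∨ℓ with ℓ on x. By minimality, B ∉ M. So Lemma 9 splits D on x, unless 𝒩 = {D} and D is a twin of B. In that last case, flip D with D′. Both new clauses mention x, and one of them contains q.

In every case the result 𝒦 is linked. Indeed, as a multiset it arises from M by at most one flip followed by splits, so Lemmas 6 and 10 apply.

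By (∗), C is adjacent to a member of 𝒦. All members of 𝒦 are z-free, and 𝒦 includes at least three distinct pieces. So Lemma 9 splits the last piece on z.

Finally, if the preparation split or flipped clauses outside the staircase, undo this by one merge or one flip. ∎

Applying Lemma 12 at most n times gives F[Y] with Y = V∖var(Q). This takes O(n²(m+n)) steps.

### 4.3 Splitting the other clauses that contain Q

Fix distinct y, y′ ∈ Y and a private point p of Q in M. Let C be a clause outside the staircase with Q ⊆ C. Choose x ∈ var(C), so that x ∈ var(Q) as well.

Some D ∈ M contains p⊕x. It differs from Q, so it does not contain p and must mention x. By (∗), D is adjacent to both Q and C.

Using Lemma 11(a) at most twice, split D until one part mentions both y and y′. Since C mentions no variable of Y, that part is a y-catalyst for C. Split C on y, and merge D back together.

Do this for every such C, at a total cost of O(nm) steps. The current multiset now consists of the staircase and a multiset G with these properties:

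- |G| ≤ 2m, and no member of G contains Q.
- G together with Q has a reversible refutation of length at most L + m. It first merges back to F and then follows the given refutation.

### 4.4 Doubling the staircase

Write Q = q_1∨…∨q_r, and define

$$Q_i=q_1\vee\dots\vee q_i,\qquad R_i=q_1\vee\dots\vee q_{i-1}\vee\neg q_i .$$

Then Q_i and R_i are twins with union Q_{i−1}, and Q_0 = □.

We perform rounds i = r, r−1, …, 1. Round i starts with a staircase on Q_i over V∖var(Q_i). This set includes Y, so Lemma 11 is available.

**Cutting.** Take each C ∈ G that meets R_i and was not cut in an earlier round. Split it on those variables of q_1,…,q_i that it does not mention, in that order. Always continue with the half that meets R_i.

Lemma 11 provides each of these splits. The current part of C meets R_i, so it is adjacent to Q_i or meets Q_i. In the second case it does not contain Q_i, because C does not contain Q. It therefore mentions a variable outside var(Q_i), as Lemma 11(b) requires.

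Cutting C produces every nonempty C∩R_j with j ≤ i, and possibly C∩Q_i. The part C∩R_j is left untouched until round j. So at this point in round i, the whole multiset

$$\{C\cap R_i : C\in G,\ C\cap R_i\neq\emptyset\}$$

is present.

**Deriving R_i.** Since Q does not meet R_i, Lemma 5(b) gives a reversible derivation of R_i from this multiset, of length at most L + m. Every clause in it lies inside R_i and is therefore adjacent to Q_i. Perform its splits by Lemma 11(a), and its merges directly.

The clause R_i and the staircase on Q_i together form a staircase on Q_{i−1} over V∖var(Q_{i−1}). This completes the round.

After round 1 we have a staircase on □, and n merges give □.

Cutting costs O(n²m) steps in total. The derivations of the R_i cost O(n²(L+m)) steps. Including Sections 4.2 and 4.3, the refutation has

$$O\big(n^2(L+m+n)\big)=O(n^3s+n^2m)$$

steps.

### 4.5 Polynomial time

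The minimal cover M serves only to show that certain polynomial-time searches succeed.

In Section 4.1, U is the variable set of a clause of F with at most one variable added. Try all such sets. Each attempt stops within 2nm steps.

If none succeeds, try every Q ∈ F and grow a staircase on Q greedily. At each stage, try every new variable z and every preparation of the following kinds:

- no change;
- moving one variable to the front of the staircase;
- one flip outside the staircase;
- one split outside the staircase, supplied by Lemma 9 or by Lemma 11(a) followed by Lemma 8.

Then test whether Lemma 9 splits the last piece on z.

There are polynomially many options. The hypotheses of Lemmas 8 and 9 persist when 𝒩 is enlarged to a whole adjacency component of the clauses omitting the splitting variable. So they can be tested by graph search.

For the clause Q fixed in the proof, Lemma 12 holds for every Y, and hence the greedy process cannot get stuck. In Section 4.3, search for a clause D adjacent to both Q and C. Section 4.4 is explicit. This proves Theorem 1. ∎

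### Proof of Corollary 2

(a) Remove weakening from the tree-like refutation in the usual way. The axioms it then uses form a connected formula F′. This follows by induction, since the two subtrees of a resolution step both use axioms that mention the pivot.

The formula F′ has at most s clauses. By [FMSV23], it has a MaxResW refutation with at most 2s steps. Apply Theorem 1 to F′.

(b) The premises of a MaxRes step share a variable, and the consequents use only variables of the premises. Hence a MaxRes refutation of F includes a refutation of a single component. This gives the lower bound, and Theorem 1 gives the upper bound. ∎

## 5. One more copy of each axiom

We prove Theorem 4. In this section and the next, square brackets describe a clause by its falsifying subcube. For example, [x=1, y=0] is the clause ¬x∨y.

### 5.1 The formula

Let h = 2d+2, and let N be the least power of two with N ≥ 36k²(k+1)d. There are h layers, each with node set {1,…,N}. Partition the last layer into

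$$K=\lfloor N/(k+1)\rfloor\ \ge\ 36k^2d$$

*full blocks* of size k+1, and at most one smaller block.

The variables are as follows.

- Each node u in a layer i < h has an activity bit a_{i,u} and a successor pointer s_{i,u}.
- Each node u in a layer i > 1 has a predecessor pointer p_{i,u}.
- Each block j has one activity bit z_j. For a node v in block j, we use a_{h,v} as another name for z_j.

Each pointer consists of log₂N bits. The formula H⁰ has the following clauses, for all i < h, all nodes u, v and u′ ≠ u, and all blocks j:

$$
\begin{array}{ll}
\text{(source)} & [a_{1,1}=0],\\
\text{(step)} & [a_{i,u}=1,\ s_{i,u}=v,\ p_{i+1,v}=u,\ a_{i+1,v}=0],\\
\text{(pointer)} & [a_{i,u}=1,\ s_{i,u}=v,\ p_{i+1,v}=u'],\\
\text{(sink)} & [z_j=1].
\end{array}
$$

It has O(hN³) clauses, each of width at most 2log₂N + 2.

Obtain H by substituting x′⊕x″ for every variable x. A subcube of width w is replaced by the 2^w disjoint subcubes that fix both copies of each of its variables with the required parities. Then H is connected, has O(hN⁵) distinct clauses, and satisfies

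$$\operatorname{viol}_H(x',x'')=\operatorname{viol}_{H^0}(x'\oplus x'').$$

### 5.2 The upper bound

We first give a reversible refutation of (k+1)H⁰. The k+1 copies of the sink clauses supply a separate copy of [a_{h,v}=1] for every node v.

Suppose we have [a_{i+1,v}=1] for every v. Split each of these clauses on all bits of p_{i+1,v}. Split the part with p_{i+1,v} = u further to obtain

$$[a_{i,u}=1,\ s_{i,u}=v,\ p_{i+1,v}=u,\ a_{i+1,v}=1].$$

Merge this with the step clause for (i,u,v). Then merge with the pointer clauses for (i,u,v), along the bits of p_{i+1,v}, to obtain [a_{i,u}=1, s_{i,u}=v]. Finally, merge over all v to obtain [a_{i,u}=1]. This works for all u simultaneously and uses each step and pointer clause once.

On reaching layer 1, merge [a_{1,1}=1] with the source clause. The refutation has length O(hN³) and width at most 2log₂N + 2.

After the XOR substitution, a split of a clause of width w becomes 3·2^w splits, and likewise for merges. So (k+1)H has a reversible refutation of length O(hN⁵). Theorem 1 converts it into a MaxRes refutation of size poly(k,d). This proves part (a).

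### 5.3 Four distributions

A *configuration* consists of r node-disjoint paths that run through all h layers, one of which starts at node 1 of layer 1. Nodes on the paths are *active*.

A configuration determines an assignment to H⁰. Activity bits record the active nodes, and z_j = 1 exactly when block j has an active node. Pointers of active nodes follow the paths, and all other pointers equal 1. The only falsified clauses are the sink clauses of the occupied blocks.

For r = 1, 2, 3, define the distribution μ_r by choosing the active sets of the layers independently:

- in layer 1, node 1 and r−1 other uniformly random nodes;
- in each middle layer, r uniformly random nodes;
- in layer h, r distinct uniformly random full blocks, and one uniformly random node in each.

Join consecutive active sets by independent uniformly random bijections.

Define μ_* in the same way with r = k+1, except that the active set in layer h is one uniformly random full block.

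Thus viol_{H⁰} equals r under μ_r, and equals 1 under μ_*. Put ε = 3d/K, so that ε ≤ 1/(12k²).

**Lemma 13.** Every subcube t of width at most d satisfies

$$\mu_*(t)+k\,\mu_3(t)+3k\,\mu_1(t)\ \ge\ 3k(1-\varepsilon)\,\mu_2(t). \tag{2}$$

*Proof.* A *site* is a node in one of the layers 1,…,h−1, or a block in layer h. Its *view* lists its active nodes and the path edges incident with them. Each variable is determined by the view of one site.

So, as an event on configurations, t is a disjoint union of events T that each prescribe the views of at most d sites. It suffices to prove (2) for each such T, and we may assume μ_2(T) > 0.

Let u_i be the number of nodes in layer i that T names as active. Here we count the endpoints of prescribed edges, and we always count node 1 of layer 1. Let e_i be the number of prescribed edges between layers i and i+1. These edges form a matching, and

$$u_1\ge1,\qquad u_i\le2,\qquad e_i\le\min(u_i,u_{i+1}),\qquad \sum_i e_i\le 2d .$$

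The event T says that the named nodes are active, the prescribed edges are present, and at most d further sites are empty.

Write (r)_u = r(r−1)⋯(r−u+1). For max_i u_i ≤ r ≤ 3, the μ_r-probability of the first two conditions is

$$
\frac{(r-1)_{u_1-1}}{(N-1)_{u_1-1}}\cdot\prod_{1<i<h}\frac{(r)_{u_i}}{(N)_{u_i}}\cdot\frac{(r)_{u_h}}{(K)_{u_h}(k+1)^{u_h}}\cdot\prod_{i<h}\frac1{(r)_{e_i}}
\;=\;c\,r^{\alpha}(r-1)^{\beta}.
$$

Here c > 0 does not depend on r, we take 0⁰ = 1, and

$$\alpha=\#\{i:u_i\ge1\}-\#\{i:e_i\ge1\}-1,\qquad \beta=\#\{i:u_i=2\}-\#\{i:e_i=2\}.$$

If u_h = 0, the same expression with r = k+1 gives the probability under μ_*.

Conditional on these two conditions, each site that should be empty is occupied with probability at most 3/K, under any of the four distributions. A union bound therefore gives

$$(1-\varepsilon)\,c\,r^\alpha(r-1)^\beta\ \le\ \mu_r(T)\ \le\ c\,r^\alpha(r-1)^\beta \qquad(\max_i u_i\le r\le3). \tag{3}$$

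If u_h = 0, then (3) also holds for μ_*, with r = k+1.

Consider the graph on the layers with u_i ≥ 1 in which i is joined to i+1 when e_i ≥ 1. It is a nonempty union of paths with α+1 components, so α ≥ 0. If α = 0, it is a single path that starts at layer 1 and has at most 2d edges. Since h = 2d+2,

$$\alpha=0\quad\Longrightarrow\quad u_h=0 .$$

Similarly, β counts the components of the graph formed by the layers with u_i = 2 and the pairs of layers with e_i = 2. So β ≥ 0, and β = 0 implies that every u_i ≤ 1.

By (3), μ_2(T) ≤ c·2^α. It remains to show that the left side of (2) is at least 3k(1−ε)c·2^α. There are three cases.

- **β = 0.** Then (3) applies to both μ_1 and μ_3. The claim follows from 3^α + 3 ≥ 3·2^α, which holds for every integer α ≥ 0.
- **β ≥ 2, or β = 1 and α ≥ 1.** Then 3^α·2^β ≥ 3·2^α, so the term kμ_3(T) suffices.
- **β = 1 and α = 0.** Then u_h = 0. Hence μ_*(T) ≥ (1−ε)ck and kμ_3(T) ≥ 2(1−ε)ck. ∎

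### 5.4 The lower bound

Lift each of the four distributions to the variables of H by choosing a uniformly random pair (x′,x″) with x′⊕x″ = x.

Suppose a subcube t mentions variables from exactly w of the pairs. Under each lifted distribution, its probability is 2^{−w} times the original probability of one fixed subcube of width at most w. That subcube records the parities of the pairs that t fixes completely.

So (2) holds for t if w ≤ d, while μ_2(t) ≤ 2^{−d} if w > d. In both cases,

$$\mu_*(t)+k\mu_3(t)+3k\mu_1(t)\ \ge\ 3k(1-\varepsilon)\mu_2(t)-3k\,2^{-d}. \tag{4}$$

Let J be a SubCubeSums refutation of kH, so that viol_J = k·viol_H − 1. This function equals kr−1 under μ_r, and k−1 under μ_*. Summing (4) over all t in J gives

$$(k-1)+k(3k-1)+3k(k-1)\ \ge\ 3k(1-\varepsilon)(2k-1)-3k\,2^{-d}|J| .$$

The left side equals 3k(2k−1) − 1. Therefore

$$3k\,2^{-d}|J|\ \ge\ 1-3k(2k-1)\varepsilon\ \ge\ \tfrac12 .$$

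Hence |J| ≥ 2^d/(6k), which proves Theorem 4. ∎

## 6. Weakening helps on disconnected formulas

The pigeonhole formula PHP_k has variables x_{ij}, for 1 ≤ i ≤ k+1 and 1 ≤ j ≤ k. It consists of the pigeon clauses [x_{i1}=…=x_{ik}=0] and the hole clauses [x_{i′j}=x_{ij}=1] for i′ < i. Every resolution refutation of PHP_k, with or without weakening, has size 2^{Ω(k)} [Hak85].

The next lemma is a form of the derivation of Larrosa and Rollon [LR20].

**Lemma 14.** From PHP_k and k copies of □, a reversible derivation of length O(k⁴) produces k+1 copies of □.

*Proof.* Put

$$X_{ij}=[x_{ij}=1],\qquad E_{ij}=[x_{1j}=\dots=x_{i-1,j}=0,\ x_{ij}=1].$$

Split the j-th copy of □ to obtain E_{1j},…,E_{k+1,j}. For i′ < i, split the hole clause X_{i′j}∩X_{ij} to obtain E_{i′j}∩X_{ij}.

For fixed i and j, the clauses E_{i′j}∩X_{ij} with i′ < i, together with E_{ij}, form a staircase on X_{ij}. Merge them. We now have every X_{ij}.

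Split X_{ij} to obtain [x_{i1}=…=x_{i,j−1}=0, x_{ij}=1]. For each of the k+1 values of i, these k clauses and the i-th pigeon clause form a staircase on □. Merge them. ∎

**Proof of Theorem 3.** Let H = H_{k,k}. Take new variables w_1,…,w_k and put

$$H'=\{\,C\vee w_j,\ \ C\vee\neg w_j\ :\ C\in H,\ 1\le j\le k\,\}.$$

For each C ∈ H, let P_C be a copy of PHP_k on its own new variables. Let G_k be the union of H′ and all the P_C. It has size poly(k) and no repeated clauses.

*Upper bound.* Merging on the w_j turns H′ into kH. For each C ∈ H, split every clause D ∈ P_C to obtain D∨C. Then run the derivation of Lemma 14 with the literals of C added to every clause. This turns the k copies of C into k+1 copies.

We now have (k+1)H, which has a refutation of size poly(k) by Theorem 4(a).

*Lower bound.* As in the proof of Corollary 2(b), a MaxRes refutation of G_k with s steps includes a refutation of some P_C or of H′.

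In the first case we obtain a resolution refutation of PHP_k, with weakening, of size s·poly(k). So s ≥ 2^{Ω(k)}.

In the second case, Lemma 5(a) gives a reversible refutation of H′ of length s·poly(k). Setting every w_j to 0, as in Lemma 5(b), gives a reversible refutation of kH that is no longer. By Lemma 5(c) and Theorem 4(b),

$$k|H|+s\cdot\operatorname{poly}(k)\ \ge\ 2^k/(6k).$$

Again s ≥ 2^{Ω(k)}. ∎

**Corollary 15.** MaxRes is not closed under restrictions: fixing one variable can increase refutation size from poly(k) to 2^{Ω(k)}.

*Proof.* Add to G_k one clause, the disjunction of a new variable y and all variables of G_k. The resulting formula is connected, so by Theorems 1 and 3 it has a MaxRes refutation of size poly(k). Setting y = 1 gives back G_k. ∎
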